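\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ricden}{{\bf Ric}}
\newcommand{\ricfun}{\mathcal{R}ic}
\newcommand{\lap}{\triangle}
\newcommand{\Ai}{A_\theta^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{{\rm I}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\nud}{\nu_{\det}}
\newcommand{\nus}{\nu_{\rm sp}}
\allowdisplaybreaks

\title{The Ricci Curvature of Noncommutative Tori:\\ All Dimensions and General Metrics}
\author{Claude}
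\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We define the Ricci density for every metric on a noncommutative torus of any dimension and express it as an average over the cosphere. When the entries of the metric commute, the cosphere integration is carried out. For conformally flat metrics the answer is elementary in every dimension, and it vanishes only for flat metrics. In dimension two we prove that the total Ricci curvature is zero for every metric. We also compute the total scalar curvature of every Riemannian metric. For the Laplace--Beltrami operator of Ha and Ponge, the Gauss--Bonnet theorem holds if and only if the entries of the metric commute. For the variant of Sukochev and Zanin, it always holds.
\end{abstract}
\tableofcontents

\section{Introduction}
In noncommutative geometry, curvature is read from the spectra of geometric operators. Let $a_2(F,P)$ be the coefficient of $t^{1-n/2}$ in the expansion of the localized heat trace $\Tr(Fe^{-tP})$ in dimension $n$. On a closed Riemannian manifold, the Laplacian $\lap_0$ on functions gives the scalar curvature in this way. Floricel, Ghorbanpour and Khalkhali \cite{FGK} brought in the Laplacian $\lap_1$ on one forms. By the Weitzenb\"ock formula,
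\[
\ricfun(F)=a_2(\tr F,\lap_0)-a_2(F,\lap_1)
\]
is a constant multiple of $\int\tr(F\,{\rm Ric})$, and they took this functional as the definition of Ricci curvature.

The main theorem of \cite{FGK} computes the density $\ricden$ of $\ricfun$ for conformally flat metrics on the noncommutative two torus. Higher dimensions are posed there as a problem. Dong, Ghorbanpour and Khalkhali \cite{DGK} treated the three torus with the metrics $e^{-2h}(dx^2+dy^2+dz^2)$ and $e^{-2h}(dx^2+dy^2)+dz^2$. We know of no other case in which $\ricden$ has been computed.

Here we allow every dimension $n\ge2$ and every metric. We construct the Hodge Laplacians in \S\ref{sec:complex}, and Theorem \ref{thm:general} gives a formula for $\ricden$ in this generality. Theorem \ref{thm:comm} evaluates it for all metrics with commuting entries, a class that contains those of \cite{FGK,DGK}. For $g=e^{-h}\I_n$ we obtain (Theorem \ref{thm:conf})
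\[
\ricden_{ab}=\pi^{n/2}e^{(1-n/2)h}\Big(\sA_{ab}(h)+\sB_{ba}(h)+\delta_{ab}\sum_j\sC_{jj}(h)\Big),
\]
where the terms are generated by three elementary functions $\sA,\sB,\sC$ of two variables. It follows that a Ricci flat metric of this form is flat (Corollary \ref{cor:rigid}). The computation is done by hand in \S\ref{sec:computation}. It is short because the derivations are not applied to the metric until all integrations are finished.

In dimension two we determine the total curvature with no commutativity assumption. Every metric satisfies the Gauss--Bonnet identity for the Ricci density (Theorem \ref{thm:ricGB}):
\[
\varphi(\tr\ricden)=0 .
\]
The scalar curvature behaves differently. For every Riemannian metric and every volume density, Theorem \ref{thm:GB} gives an exact formula
\[
\zeta_{\lap_0}(0)+1=-\frac14\int_{S^1}\varphi\Big(\big(w(\xi)^{-1}\beta(\xi)\big)^2\Big)d\xi\ \le\ 0
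\]
and identifies all cases of equality. In particular, the Gauss--Bonnet theorem fails for the Laplace--Beltrami operator of \cite{HP} exactly when the entries of the metric do not commute. The proofs are in \S\ref{sec:two}.

For noncommuting entries our formula for the local density still contains an average over the sphere, which we do not evaluate. We also leave aside the questions in \cite{FGK} on toric manifolds and Ricci flow.

The Gauss--Bonnet theorem for conformally flat metrics is due to Connes and Tretkoff \cite{CT} and to Fathizadeh and Khalkhali \cite{FK12}. Their scalar curvature was computed in \cite{CM,FK13}. Ghorbanpour and Khalkhali \cite{GK} computed the scalar curvature in all dimensions for metrics that are functions of one selfadjoint element, and proved Gauss--Bonnet for such metrics in dimension two. D\k{a}browski and Sitarz \cite{DS} verified Gauss--Bonnet to second order for general perturbations of the flat Dirac operator. Laplace--Beltrami operators of general metrics were introduced by Ha and Ponge \cite{HP}, who ask for an extension to forms. Sukochev and Zanin \cite{SZ} gave an algorithm for their heat coefficients, and Theorem \ref{thm:general} applies the same resolvent recursion to our Hodge Laplacians. Divided differences and Gaussian integrals over simplices are used in a similar way in \cite{Lesch,GK,IM,NSZ}.

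\section{Ricci functional for a general metric}\label{sec:complex}
\subsection{Metrics on the noncommutative torus}
Let $\Ai$ be the smooth noncommutative $n$-torus, for any real antisymmetric matrix $\theta$, with unitary generators $U_j$, derivations $\delta_j(U_k)=\delta_{jk}U_k$ and canonical trace $\varphi$. The trace is faithful, $\varphi\circ\delta_j=0$, and $\delta_j(a)^*=-\delta_j(a^*)$. An element killed by all $\delta_j$ is a scalar. The algebra acts on its GNS space $\mathcal H_0$ by left multiplication. We write $\tr$ for the matrix trace and $E_{ij}$ for the matrix units, and we put
\[
m=n/2,\qquad \mu=m-1 .
\]

A \emph{metric} is a positive invertible $g\in M_n(\Ai)$, and a \emph{density} is a positive invertible $\nu\in\Ai$. Following \cite{HP}, $g$ is \emph{Riemannian} if the entries of $g$ and of $g^{-1}=(g^{jk})$ are selfadjoint. We call it \emph{self-compatible} if, in addition, its entries commute with each other. They need not commute with their derivatives. Put $g^{-1}(\xi)=\sum g^{jk}\xi_j\xi_k$. Two densities have been attached to $g$, in \cite{HP} and in \cite{SZ} respectively:
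\[
\nud=\exp\big(\tfrac12\tr\log g\big),\qquad \nus=\pi^{-m}\int_{\R^n}e^{-g^{-1}(\xi)}d\xi .
\]
Both equal $\sqrt{\det g}$ when $g$ is self-compatible.

\subsection{The Hodge Laplacians}
Fix a metric $g$ and a density $\nu$. Let $\epsilon_j$ be exterior multiplication by the $j$-th basis vector on $\Lambda^\bullet\mathbb C^n$, and let $\iota_j=\epsilon_j^*$. Up to a factor $i$, the exterior derivative on $\Ai\otimes\Lambda^\bullet\mathbb C^n$ is $d=\sum\epsilon_j\delta_j$. On $p$-forms put
\[
N_p=\exp\Big(-\frac12\sum_{j,k}(\log g)_{jk}\otimes\epsilon_j\iota_k\Big)\nu^{1/2},\qquad W_p=N_p^*N_p .
\]
We give $p$-forms the inner product $\varphi(\eta^*W_p\omega)$. Thus $W_0=\nu$ and $W_1=\nu^{1/2}g^{-1}\nu^{1/2}$, as in \cite{HP}. For self-compatible $g$ and $\nu=\sqrt{\det g}$ we get the classical weight $W_p=\nu\Lambda^p(g^{-1})$.

The map $N_p$ is unitary onto $\mathcal H_0\otimes\Lambda^p\mathbb C^n$. It carries $d$ to $T_p=N_{p+1}dN_p^{-1}$, and we define
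\[
\lap_p=T_p^*T_p+T_{p-1}T_{p-1}^* .
\]
Explicitly, $\lap_p=\lap_p[\delta,\delta]$, where
\begin{equation}\label{lap}
\lap_p[\eta,\zeta]=\sum_{i,j}\Big((N_p^*)^{-1}\eta_i\,\iota_iW_{p+1}\epsilon_j\,\zeta_jN_p^{-1}+N_p\,\eta_i\,\epsilon_iW_{p-1}^{-1}\iota_j\,\zeta_jN_p^*\Big).
\end{equation}
The operator $\lap_0$ is unitarily equivalent to the Laplace--Beltrami operator of \cite{HP}. Its kernel is $\mathbb C\nu^{1/2}$.

\begin{lemma}
The principal symbol $\sigma_p(\xi)=\lap_p[\xi,\xi]$ is positive and invertible for $\xi\ne0$.
\end{lemma}
\begin{proof}
Let $|\xi|=1$, $t_p=N_{p+1}(\sum\xi_j\epsilon_j)N_p^{-1}$ and $q_p=N_p(\sum\xi_j\iota_j)N_{p+1}^{-1}$. Then $q_pt_p+t_{p-1}q_{p-1}=1$. Hence $\|v\|^2\le C\|v\|(\|t_pv\|+\|t_{p-1}^*v\|)$ for every vector $v$. So $\sigma_p=t_p^*t_p+t_{p-1}t_{p-1}^*$ is bounded below by a positive constant.
\end{proof}

\subsection{Ricci functional and Ricci density}
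We use the heat expansion provided by Connes' pseudodifferential calculus \cite{Connes} (see \cite[\S4]{FGK} and \cite[\S2.4]{DGK}). Symbols are multiplied by the rule $a\#b\sim\sum_\alpha\partial_\xi^\alpha a\,\delta^\alpha b/\alpha!$. Let $P$ be a selfadjoint second order differential operator with coefficients in $M_N(\Ai)$ and positive invertible principal symbol $\sigma$. Let $r_0+r_1+\cdots$ be the symbol of the parametrix of $z-P$, with $r_j$ homogeneous of degree $-2-j$ in $(\xi,\sqrt z)$. Then
\begin{equation}\label{c2}
a_2(F,P)=\varphi\big(\tr(Fc_2(P))\big),\qquad c_2(P)=\int_{\R^n}\frac1{2\pi i}\oint e^{-z}r_2(\xi,z)\,dz\,d\xi .
\end{equation}
The contour runs counterclockwise around the spectrum of $\sigma(\xi)$, and $d\xi$ is Lebesgue measure.

\begin{definition}
The \emph{Ricci density} of $(g,\nu)$ is
\[
\ricden=c_2(\lap_0)\otimes\I_n-c_2(\lap_1)\in M_n(\Ai).
\]
Thus $\ricfun(F)=\varphi(\tr(F\ricden))$.
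\end{definition}
As in \cite{DGK}, the volume factor is kept inside $\ricden$. For $n=2$ and $g=e^{-h}\I_2$, the normalization of \cite{FGK} is $(2\pi)^{-2}\ricden\,e^h$.

\section{Ricci density in all dimensions}
This section states the results. The proofs occupy the next two sections.

\subsection{Arbitrary metrics}
Let $\Phi(z)=\int_1^zu^{-m}du$ for $\Re z>0$. For $\xi\in S^{n-1}$ put
\[
R_p=(z-\sigma_p(\xi))^{-1},\qquad L_p=\lap_p[\xi,\delta]+\lap_p[\delta,\xi].
\]
Differential operators act on matrices column by column.

\begin{theorem}\label{thm:general}
For every $n\ge2$, every metric and every density,
\[
\ricden=\frac{\pi^{m}}{|S^{n-1}|}\int_{S^{n-1}}\big(\Gamma_1(\xi)-\Gamma_0(\xi)\otimes\I_n\big)d\xi,
\]
where, for a contour in $\Re z>0$ around the spectrum of $\sigma_p(\xi)$,
\[
\Gamma_p(\xi)=\frac1{2\pi i}\oint\Phi(z)\,R_p\Big(\lap_p(R_p)+L_p\big(R_pL_p(R_p)\big)\Big)dz .
\]
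\end{theorem}

\subsection{Self-compatible metrics}
Let $g$ be self-compatible, $\nu=\sqrt{\det g}$ and $G=g^{-1}$. The joint spectrum of the entries of $G$ is a compact subset of the cone $\mathcal P$ of real positive definite matrices. The functional calculus $f\mapsto f(G)$ is continuous from $C^\infty(\mathcal P)$ to $\Ai$. Hence the rule
\begin{equation}\label{contraction}
(f_0\otimes f_1\otimes f_2)(\delta_i,\delta_j)=f_0(G)\,\delta_i\big(f_1(G)\,\delta_j(f_2(G))\big)
\end{equation}
extends by continuity to define $\Theta(\delta_i,\delta_j)$ for all $\Theta\in C^\infty(\mathcal P^3)=C^\infty(\mathcal P)^{\hat\otimes3}$. For matrix valued $\Theta$ we apply it to each entry.

For $(G_0,G_1,G_2)\in\mathcal P^3$ let $v_a=(\det G_a)^{-1/2}$, and define
\begin{align*}
M_0^{ij}&=\frac{v_1}{\sqrt{v_0v_2}}\,G_1^{ij},\\
M_1^{ij}&=\frac{\sqrt{v_0v_2}}{v_1}\,G_0^{1/2}E_{ij}G_2^{1/2}+\frac{v_1}{\sqrt{v_0v_2}}\,G_0^{-1/2}\big(G_1^{ij}G_1-G_1E_{ji}G_1\big)G_2^{-1/2},\\
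L_p^{li}(G_0,G_1)&=M_p^{li}(G_0,G_0,G_1)+M_p^{il}(G_0,G_1,G_1).
\end{align*}
Let $\Sigma_2$ be the standard simplex, of total mass $1/2$, and let $G_s=\sum s_aG_a$ for $s\in\Sigma_2$.

\begin{theorem}\label{thm:comm}
For every self-compatible metric in any dimension,
\[
\ricden=\pi^{m}\sum_{i,j}\big(\Theta_0^{ij}\,\I_n-\Theta_1^{ij}\big)(\delta_i,\delta_j),
\]
where
\[
\Theta_p^{ij}=\frac12\sum_{k,l}L_p^{ki}(G_0,G_1)L_p^{lj}(G_1,G_2)\int_{\Sigma_2}\frac{(G_s^{-1})_{kl}}{\sqrt{\det G_s}}\,ds
-M_p^{ij}\int_0^1\frac{dt}{\sqrt{\det(tG_0+(1-t)G_2)}} .
\]
\end{theorem}

\subsection{Conformally flat metrics}
Let $g=e^{-h}\I_n$ with $h=h^*\in\Ai$, and $\nu=e^{-mh}$. Let $\nabla=-[h,\cdot\,]$, and let $\nabla_1,\nabla_2$ denote its action on the two factors of a product. Put $r=x-y$, $c(x)=\cosh((\mu-1)x)$ and
\[
\psi(x)=\frac{\sinh\mu x}{\mu\sinh x},\qquad
\chi(x,y)=\frac{e^{-\mu x-y}\psi(y)-e^{x+\mu y}\psi(x)}{m\sinh(x+y)},
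\]
with $\psi(x)=x/\sinh x$ if $n=2$. The three generating functions are
\begin{align*}
\sA&=e^{(1+\mu)r}\psi(x+y)+\chi\Big[\sinh x\sinh y\,\big(2\cosh(\mu(x+y))-ne^{\mu r}\big)\\
&\hspace{5cm}+e^{\mu x}c(y)\sinh x-e^{-\mu y}c(x)\sinh y\Big],\\
\sB&=-e^{(1-\mu)r}\psi(x+y)+\chi\Big[e^{\mu y}c(x)\sinh y-e^{-\mu x}c(y)\sinh x\Big],\\
\sC&=e^{-\mu r}(e^r-1)\psi(x+y)+\chi\Big[c(x)c(y)-\cosh\mu x\cosh\mu y-e^{-\mu r}\sinh x\sinh y\Big].
\end{align*}
For $X\in\{\sA,\sB,\sC\}$ let $\hat X(s,t)=e^{-\mu(s+t)/2}X(s/2,t/2)$ and
\begin{gather*}
K_X(s)=\frac{\hat X(0,s)-\hat X(0,0)}{s},\qquad J_X(s,t)=\frac{K_X(s+t)-K_X(s)}{t},\\
H_X(s,t)=\frac{\hat X(s,t)-\hat X(s,0)-\hat X(0,s+t)+\hat X(0,s)}{st}.
\end{gather*}
All these functions extend smoothly to all real arguments. Finally put
\[
X_{ij}(h)=K_X(\nabla)(\delta_i\delta_jh)+H_X(\nabla_1,\nabla_2)(\delta_ih\cdot\delta_jh)+J_X(\nabla_1,\nabla_2)(\delta_ih\cdot\delta_jh+\delta_jh\cdot\delta_ih).
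\]

\begin{theorem}\label{thm:conf}
For every $n\ge2$, the Ricci density of $g=e^{-h}\I_n$ has the entries
\[
\ricden_{ab}=\pi^{m}e^{-\mu h}\Big(\sA_{ab}(h)+\sB_{ba}(h)+\delta_{ab}\sum_j\sC_{jj}(h)\Big).
\]
For $g=e^{-h}g_0$ with $g_0$ a constant real metric, replace each derivation $\delta_a$ by $\sum_j(g_0^{-1/2})_{aj}\delta_j$ and multiply by $\sqrt{\det g_0}$.
\end{theorem}

\begin{remark}
For $n=2$ we have $\sB=-\sA$ and
\[
\sA=\frac{x\sinh^2y+y\sinh^2x}{\sinh x\,\sinh y\,\sinh(x+y)} .
\]
So $K_\sA=J_\sA=0$ and $H_\sA=-S/4$, where $S$ is the function in the main theorem of \cite{FGK}. This recovers the off diagonal entry $-\pi S(\nabla_1,\nabla_2)([\delta_1\log k,\delta_2\log k])$, with $k=e^{h/2}$. Likewise $K_\sC=-K_\gamma/2$ in the notation of that paper.
\end{remark}

\begin{remark}
For $\theta=0$ only $K_X(0)=\partial_t\hat X(0,0)$ and $(H_X+2J_X)(0,0)=\partial_s\partial_t\hat X(0,0)$ enter. These numbers are $-\mu,-\mu/2$ for $\sA+\sB$, and $-1/2,\mu/2$ for $\sC$. With $\delta_j=-i\partial_j$ we get
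\[
\ricden_{ab}=\pi^me^{-\mu h}\Big(\mu\,\partial_a\partial_bh+\frac\mu2\,\partial_ah\,\partial_bh+\frac{\delta_{ab}}2\sum_j\big(\partial_j^2h-\mu(\partial_jh)^2\big)\Big).
\]
This is $\pi^m\sqrt{\det g}$ times the classical Ricci operator.
\end{remark}

\begin{corollary}\label{cor:rigid}
Let $g=e^{-h}\I_n$. If $n\ge3$, then $\ricfun(\I_n)\ge0$, with equality only for scalar $h$. If $n=2$, then $\ricfun(h\I_2)=-\pi\sum_j\varphi(\delta_j(h)^*\delta_j(h))$. In every dimension, $\ricden=0$ if and only if $h$ is a scalar.
\end{corollary}
Related extremal properties of the flat metric, based on the scalar curvature, appear in \cite{CM} for $n=2$ and in \cite{FK15} for $n=4$.

\subsection{Total curvature in dimension two}
\begin{theorem}\label{thm:ricGB}
For every metric and every density on the noncommutative two torus, $\varphi(\tr\ricden)=0$.
\end{theorem}

The total scalar curvature is $a_2(1,\lap_0)=\zeta_{\lap_0}(0)+1$. The Gauss--Bonnet theorem of \cite{CT,FK12} is the statement that this number vanishes.

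\begin{theorem}\label{thm:GB}
Let $g$ be a Riemannian metric and $\nu$ a density on the noncommutative two torus. Put
\[
w(\xi)=\nu^{1/2}g^{-1}(\xi)\nu^{1/2},\qquad b=\nu^{1/2}\nus^{-1}\nu^{1/2},\qquad \beta(\xi)=i\big(\delta_1(b)\xi_2-\delta_2(b)\xi_1\big).
\]
Then
\begin{equation}\label{defect}
\zeta_{\lap_0}(0)+1=-\frac14\int_{S^1}\varphi\Big(\big(w(\xi)^{-1}\beta(\xi)\big)^2\Big)d\xi\le0 .
\end{equation}
\begin{enumerate}
\item[(i)] This number is zero if and only if $\nu$ is a scalar multiple of $\nus$.
\item[(ii)] For $\nu=\nud$, it is zero if and only if $g$ is self-compatible.
\end{enumerate}
\end{theorem}

\begin{remark}
If $U_1$ and $U_2$ do not commute, neither do the entries of $g={\rm diag}(e^{U_1+U_1^*},e^{U_2+U_2^*})$. So Gauss--Bonnet fails for the operator of \cite{HP} on every two torus that is not commutative.
\end{remark}

\section{Computation of the Ricci density}\label{sec:computation}
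\subsection{The resolvent and the radial integral}
\begin{proof}[Proof of Theorem \ref{thm:general}]
We drop the index $p$ and write $P=\lap_p$. Left multiplication by the symbol of $P$ in the product $\#$ is the operator $P[\xi+\delta,\xi+\delta]=\sigma+L+P$. Solving $(z-\sigma-L-P)\sum r_j=1$ degree by degree gives $r_0=R$, $r_1=RL(R)$ and
\begin{equation}\label{r2}
r_2=RP(R)+RL\big(RL(R)\big).
\end{equation}
For $|\xi|=1$ and $\rho>0$, homogeneity gives
\[
\oint e^{-z}r_2(\rho\xi,z)\,dz=\rho^{-2}\oint\big(e^{-\rho^2z}-e^{-\rho^2}\big)r_2(\xi,z)\,dz .
\]
We could subtract the constant because $r_2=O(|z|^{-2})$ at infinity, so that $\oint r_2\,dz=0$. For $\Re z>0$,
\[
\int_0^\infty\rho^{n-3}\big(e^{-\rho^2z}-e^{-\rho^2}\big)d\rho=-\tfrac12\Gamma(m)\Phi(z),
\]
as one sees by differentiating in $z$. Since $\frac12\Gamma(m)|S^{n-1}|=\pi^m$, formula \eqref{c2} shows that $c_2(\lap_p)$ is $-\pi^m$ times the mean of $\Gamma_p$ over the sphere.
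\end{proof}

\subsection{The Gaussian integral}
\begin{proof}[Proof of Theorem \ref{thm:comm}]
Here $N_0=\nu^{1/2}$, $N_1=\nu^{1/2}G^{1/2}$ and $W_2=\nu\Lambda^2G$. On one forms,
\[
\epsilon_i\iota_j=E_{ij},\qquad \iota_i(\Lambda^2G)\epsilon_j=G^{ij}G-GE_{ji}G .
\]
So by \eqref{lap}, $\lap_p$ is a finite sum of operators $f_0(G)\delta_if_1(G)\delta_jf_2(G)$, and for fixed $i,j$ the functions $f_0\otimes f_1\otimes f_2$ add up to $M_p^{ij}$.

Replacing the first derivation by $\xi$ merges the first two arguments of $M_p^{ij}$, and replacing the second merges the last two. Hence $L_p$ is a sum of operators $f_0(G)\delta_if_1(G)$ with total coefficient $\sum_l\xi_lL_p^{li}$. Also $\sigma_p=G(\xi)$ times the identity matrix, where $G(\xi)=\sum G^{jk}\xi_j\xi_k$.

Put $\varrho_a=(z-G_a(\xi))^{-1}$. Then \eqref{r2} reads
\begin{equation}\label{r2comm}
r_2=\sum_{i,j}\Big(\varrho_0\varrho_2M_p^{ij}+\varrho_0\varrho_1\varrho_2\sum_{k,l}\xi_k\xi_lL_p^{ki}(G_0,G_1)L_p^{lj}(G_1,G_2)\Big)(\delta_i,\delta_j).
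\end{equation}
By the Hermite--Genocchi formula, the operation $\frac1{2\pi i}\oint e^{-z}(\cdot)\,dz$ sends
\[
\varrho_0\varrho_2\mapsto-\int_0^1e^{-tG_0(\xi)-(1-t)G_2(\xi)}dt,\qquad
\varrho_0\varrho_1\varrho_2\mapsto\int_{\Sigma_2}e^{-G_s(\xi)}ds .
\]
For $Q\in\mathcal P$ we have
\[
\int e^{-Q(\xi)}d\xi=\frac{\pi^m}{\sqrt{\det Q}},\qquad \int\xi_k\xi_le^{-Q(\xi)}d\xi=\frac{\pi^m(Q^{-1})_{kl}}{2\sqrt{\det Q}} .
\]
These integrals converge in $C^\infty(\mathcal P)$, so they commute with the map \eqref{contraction}. Therefore $c_2(\lap_p)=\pi^m\sum\Theta_p^{ij}(\delta_i,\delta_j)$.
\end{proof}

\subsection{The conformally flat case}
\begin{proof}[Proof of Theorem \ref{thm:conf}]
We regard everything as a function of $(h_0,h_1,h_2)\in\R^3$, with $G_a=u_a\I_n$ and $u_a=k_a^2=e^{h_a}$. Put
\[
s=2x=h_1-h_0,\qquad t=2y=h_2-h_1 .
\]
Square brackets after a function denote divided differences. Insert \eqref{r2comm} into $\Gamma_p$. The mean of $\xi_k\xi_l$ over the sphere is $\delta_{kl}/n$, so $c_2(\lap_p)=\pi^m\sum\Theta_p^{ij}(\delta_i,\delta_j)$ with
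\begin{equation}\label{theta}
\Theta_p^{ij}=-\Phi[u_0,u_2]\,M_p^{ij}-\frac1n\Phi[u_0,u_1,u_2]\sum_lL_p^{li}(h_0,h_1)L_p^{lj}(h_1,h_2).
\end{equation}
From $\Phi[u_0,u_1]=(k_0k_1)^{-m}\psi(x)$ and $u_2-u_0=2k_0k_2\sinh(x+y)$ we get
\begin{equation}\label{psichi}
k_0k_2\,\Phi[u_0,u_2]=(k_0k_2)^{-\mu}\psi(x+y),\qquad
\frac4n\,k_0k_2u_1\,\Phi[u_0,u_1,u_2]=(k_0k_2)^{-\mu}\chi .
\end{equation}
Since $k_1^2/(k_0k_2)=e^r$, the coefficients of the Laplacians are
\begin{align*}
M_0^{ij}&=k_0k_2\,e^{-\mu r}\delta_{ij},\\
M_1^{ij}&=k_0k_2\big(e^{(1+\mu)r}E_{ij}+e^{(1-\mu)r}(\delta_{ij}\I_n-E_{ji})\big),\\
L_0^{li}(h_0,h_1)&=2k_0k_1\cosh(\mu x)\,\delta_{li},\\
L_1^{li}(h_0,h_1)&=2k_0k_1\big(\sinh x\,(e^{\mu x}E_{il}-e^{-\mu x}E_{li})+c(x)\delta_{li}\I_n\big).
\end{align*}
The rules for multiplying matrix units give
\[
\sum_l(e^{\mu x}E_{il}-e^{-\mu x}E_{li})(e^{\mu y}E_{jl}-e^{-\mu y}E_{lj})
=\big(2\cosh(\mu(x+y))-ne^{\mu r}\big)E_{ij}-e^{-\mu r}\delta_{ij}\I_n .
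\]
Substituting in \eqref{theta} and using \eqref{psichi}, we find
\begin{equation}\label{ABC}
\Theta_0^{ij}\I_n-\Theta_1^{ij}=(k_0k_2)^{-\mu}\big(\sA E_{ij}+\sB E_{ji}+\sC\,\delta_{ij}\I_n\big).
\end{equation}

It remains to apply the derivations. For smooth $f$ one has \cite[\S2.3]{GK}
\begin{align*}
\delta_jf(h)&=f[h_0,h_1](\delta_jh),\\
\delta_i\delta_jf(h)&=f[h_0,h_1](\delta_i\delta_jh)+f[h_0,h_1,h_2](\delta_ih\cdot\delta_jh+\delta_jh\cdot\delta_ih).
\end{align*}
Here $h_a$ acts as multiplication by $h$ after the $a$-th factor, so $h_1-h_0$ and $h_2-h_1$ act as $\nabla_1$ and $\nabla_2$. The right side of \eqref{contraction} is $f_0\,\delta_i(f_1)\delta_j(f_2)+f_0f_1\,\delta_i\delta_j(f_2)$.

Take $\Theta=(k_0k_2)^{-\mu}X=e^{-\mu h_0}\hat X(s,t)$. The first summand applies to $\delta_ih\cdot\delta_jh$ the function
\[
\frac{\Theta(h_0,h_1,h_2)-\Theta(h_0,h_1,h_1)-\Theta(h_0,h_0,h_2)+\Theta(h_0,h_0,h_1)}{st}=e^{-\mu h_0}H_X .
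\]
The second involves the divided differences of $\Theta(h_0,h_0,\cdot)$ at $(h_0,h_1)$ and at $(h_0,h_1,h_2)$. These are $e^{-\mu h_0}K_X$ and $e^{-\mu h_0}J_X$. Thus $\Theta(\delta_i,\delta_j)=e^{-\mu h}X_{ij}(h)$, and \eqref{ABC} gives the formula.

For $g=e^{-h}g_0$ the operators $T_p$ are those of $e^{-h}\I_n$, written with the new derivations. The corresponding linear change of $\xi$ produces the factor $\sqrt{\det g_0}$.
\end{proof}

\subsection{The trace of the Ricci density}
\begin{proof}[Proof of Corollary \ref{cor:rigid}]
Write $\Theta_{abc}$ for $\Theta(h_a,h_b,h_c)$. We have $L_p^{li}(h_0,h_0)=2u_0\delta_{li}$. So \eqref{theta} gives
\[
(\Theta_p^{ij})_{001}+(\Theta_p^{ji})_{011}=-L_p^{ij}(h_0,h_1)\Big(\Phi[u_0,u_1]+\frac{u_0\Phi[u_0,u_0,u_1]+u_1\Phi[u_0,u_1,u_1]}{m}\Big).
\]
This is zero by Euler's identity, since $\Phi[u_0,u_1]$ is homogeneous of degree $-m$. By \eqref{ABC}, the function $\Xi=(k_0k_2)^{-\mu}(\sA+\sB+n\sC)$ therefore satisfies
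\[
\Xi_{001}+\Xi_{011}=0,\qquad \tr\ricden=\pi^m\sum_j\Xi(\delta_j,\delta_j).
\]

Let $a_j=i\delta_j(h)=a_j^*$. Define a positive symmetric measure $\rho_j$ on $\R^2$ by
\[
\int f_0(h_0)f_1(h_1)\,d\rho_j=\varphi\big(f_0(h)a_jf_1(h)a_j\big).
\]
Integration by parts in \eqref{contraction} shows that, for any smooth $\Theta$,
\[
\varphi\big(\Theta(\delta_j,\delta_j)\big)=\int\frac{\Theta_{010}-\Theta_{110}-\Theta_{011}+\Theta_{111}}{s^2}\,d\rho_j .
\]
Take $\Theta=f(h_0)\Xi$ and symmetrize the integrand in $h_0,h_1$. The last three terms then contribute nothing, so
\begin{equation}\label{pairing}
\ricfun(f(h)\I_n)=\pi^m\sum_j\int\frac{f(h_0)\Xi_{010}+f(h_1)\Xi_{101}}{2s^2}\,d\rho_j .
\end{equation}

A common shift of the $h_a$ by $\lambda$ multiplies $\Xi$ by $e^{-\mu\lambda}$, so we may compute at $h_0=-x$, $h_1=x$. Setting $y=-x$ in $\sA,\sB,\sC$ and using \eqref{psichi} gives
\begin{align*}
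\Xi_{010}={}&e^{(3\mu+2)x}+(n-1)e^{(2-\mu)x}-ne^{-\mu x}\\
&+\frac2m\Phi[u_0,u_0,u_1]\,\sinh x\,\Big(n\sinh((2\mu+1)x)-2(n-1)\sinh((2\mu-1)x)\Big).
\end{align*}
If $n=2$ this equals $2s$, and $\Xi_{101}=-2s$. For $f(h)=h$ the integrand in \eqref{pairing} is then $-1$, which proves the stated identity.

In general $\Phi[u_0,u_0,u_1]+\Phi[u_0,u_1,u_1]=\Phi'[u_0,u_1]=-\sinh(mx)/\sinh x$, whence
\[
\Xi_{010}+\Xi_{101}=2(n-1)\left(\frac{\cosh3\mu x+\mu\cosh((\mu-2)x)}{\mu+1}-\cosh\mu x\right).
\]
Let $n\ge3$, so that $\mu>0$. Since $(3\mu+\mu(\mu-2))/(\mu+1)=\mu$, strict convexity of $\cosh$ makes the bracket positive for $x\neq0$. Near $0$ it is $2\mu x^2+O(x^4)$. So for $f=1$ the integrand in \eqref{pairing} is positive everywhere. Thus $\ricfun(\I_n)\geq 0$, with equality only if every $\rho_j$ vanishes, that is, only if $h$ is a scalar.

For scalar $h$, Theorem \ref{thm:conf} gives $\ricden=0$. The last assertion follows.
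\end{proof}

\section{Computation of the total curvature in dimension two}\label{sec:two}
In this section $n=2$, and $a(P)=a_2(\I,P)$. Inverses of elliptic operators are taken in the algebra of formal symbols. The noncommutative residue
\[
\res(Q)=\int_{S^1}\varphi\big(\tr q_{-2}(\xi)\big)\,d\xi,
\]
where $q_{-2}$ is the component of degree $-2$ of the symbol of $Q$, is a trace on this algebra \cite{FW}. It vanishes on differential operators.

\subsection{Variation of the heat coefficient}
The next formula is well known on manifolds (see for example \cite{Scott}).

\begin{lemma}\label{lem:var}
For a smooth family $P_t$ of operators as in \eqref{c2},
\[
\frac{d}{dt}a(P_t)=-\frac12\res(\dot P_tP_t^{-1}).
\]
\end{lemma}
\begin{proof}
Let $e(\xi,\lambda)$ be the formal symbol of $(P+\lambda)^{-1}$, $\lambda\ge0$. Write $\langle\,\cdot\,\rangle_j$ for $\varphi\circ\tr$ of the component of degree $j$ in $(\xi,\sqrt\lambda)$. The integral $\int\langle e\rangle_{-4}\,d\xi$ is homogeneous of degree $-1$ in $\lambda$, so \eqref{c2} gives
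\[
a(P)=\int_{\R^2}\langle e\rangle_{-4}(\xi,1)\,d\xi .
\]
The functional $\int\langle\,\cdot\,\rangle_{-4}(\xi,1)\,d\xi$ vanishes on $\#$-commutators. This follows by integrating by parts in $\delta$ and in $\xi$. There are no boundary terms, since components of degree $-3$ are $O(|\xi|^{-3})$.

Now $\dot e=-e\#\dot P\#e$ and $\partial_\lambda e=-e\#e$. Hence $\dot a=\int\partial_\lambda q(\xi,1)\,d\xi$, where $q=\langle\dot P\#e\rangle_{-2}$. Euler's identity reads $2\lambda\partial_\lambda q=-\sum_j\partial_{\xi_j}(\xi_jq)$. By the divergence theorem,
\[
\dot a=-\frac12\lim_{\rho\to\infty}\int_{S^1}\rho^2q(\rho\xi,1)\,d\xi=-\frac12\int_{S^1}q(\xi,0)\,d\xi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ricGB}]
We have $\varphi(\tr\ricden)=2a(\lap_0)-a(\lap_1)$. Consider the path $(g^t,\nu^t)$, $0\le t\le1$. At $t=0$ all coefficients are constant and the expression vanishes.

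Put $X_p=\dot N_pN_p^{-1}$, so that $\dot T_p=X_{p+1}T_p-T_pX_p$. Put also
\[
Y=X_1+X_1^*,\qquad \Pi_0=T_0\lap_0^{-1}T_0^*,\qquad \Pi_2=T_1^*\lap_2^{-1}T_1 .
\]
Since $\res$ is a trace and kills $X_0$, $X_2$ and their adjoints,
\[
\res(\dot\lap_0\lap_0^{-1})=\res(Y\Pi_0),\qquad \res(\dot\lap_2\lap_2^{-1})=-\res(Y\Pi_2).
\]
From $T_1T_0=0$ we get $\lap_1^{-1}T_0=T_0\lap_0^{-1}$ and $\lap_1^{-1}T_1^*=T_1^*\lap_2^{-1}$, together with the adjoint relations. They imply
\[
\Pi_0+\Pi_2=1,\qquad \res(\dot\lap_1\lap_1^{-1})=\res(\dot\lap_0\lap_0^{-1})+\res(\dot\lap_2\lap_2^{-1}).
\]
As $\res(Y)=0$, the last two residues are equal. By Lemma \ref{lem:var}, $2a(\lap_0)-a(\lap_1)$ is constant along the path.
\end{proof}

\subsection{Operators that factor}
\begin{lemma}\label{lem:factor}
Let $D=\delta_1+\tau\delta_2+c$ with $\tau,c\in\Ai$. Suppose that the spectrum of $\tau$ lies in the open upper half plane, or in the open lower half plane. Then $a(D^*\kappa D)=0$ for every positive invertible $\kappa\in\Ai$.
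\end{lemma}
\begin{proof}
Join $(\tau,c,\kappa)$ to $(\pm i,0,1)$ by a line segment. The hypotheses hold along it by the spectral mapping theorem. At the endpoint the operator is $\delta_1^2+\delta_2^2$, for which $a=0$. For $P=D^*\kappa D$,
\[
\res(\dot PP^{-1})=\res\big(\dot D^*(D^*)^{-1}\big)+\res(\dot\kappa\kappa^{-1})+\res(\dot DD^{-1}),
\]
and the middle term is zero.

Let $q(\xi)$ be $\varphi$ of the component of degree $-2$ of $\dot DD^{-1}$. That component is a finite sum of products of $(\xi_1+\tau\xi_2)^{-1}$, polynomials in $\xi$ and elements of $\Ai$. So $q$ is even and homogeneous of degree $-2$, and
\[
\int_{S^1}q\,d\xi=2\int_\R q(x,1)\,dx .
\]
The function $q(x,1)$ is holomorphic off the spectrum of $-\tau$, and it is $O(|x|^{-2})$ at infinity. Closing the contour in the half plane that misses this spectrum shows that the integral is zero. The same argument applies to $D^*$, with $\tau^*$ in place of $\tau$. Lemma \ref{lem:var} completes the proof.
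\end{proof}

\begin{remark}
Near the flat frame, both chiral parts of the Dirac operator of \cite{DS} have the form $fD$, with $f$ invertible and $\tau$ close to $\pm i$. The coefficients lie in the opposite algebra, which is again a noncommutative torus. So for these perturbations the Gauss--Bonnet formula, proved there to second order, holds exactly.
\end{remark}

\subsection{The Gauss--Bonnet defect}
\begin{lemma}\label{lem:structure}
Every Riemannian metric on the two torus has the form $g=\ell g_0\ell$, where $\ell\in\Ai$ is positive and invertible, and $g_0$ is self-compatible with $\det g_0=1$. Moreover $\nus=\ell^2$.
\end{lemma}
\begin{proof}
Write
\[
g=g_{11}^{1/2}\begin{pmatrix}1&\alpha\\ \alpha&\alpha^2+\eta^2\end{pmatrix}g_{11}^{1/2},
\]
with $\alpha$ selfadjoint and $\eta$ positive and invertible. The inverse of the middle matrix has selfadjoint entries, because $g^{-1}$ does. One of these entries is $-\alpha\eta^{-2}$, so $\alpha$ commutes with $\eta$. Thus the middle matrix is $\eta g_1$, with $g_1$ self-compatible of determinant one.

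Take the polar decomposition $\eta^{1/2}g_{11}^{1/2}=u\ell$ and put $g_0=u^*g_1u$. Then $g=\ell g_0\ell$. Finally, integrating in the radial variable,
\[
\nus=\frac1{2\pi}\int_{S^1}g^{-1}(\xi)^{-1}d\xi=\ell\Big(\frac1{2\pi}\int_{S^1}g_0^{-1}(\xi)^{-1}d\xi\Big)\ell=\ell\sqrt{\det g_0}\,\ell=\ell^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{defect} and of Theorem \ref{thm:GB}(i)]
Let $w=\nu^{1/2}g^{-1}\nu^{1/2}$ and $P=\sum\delta_jw^{jk}\delta_k$, so that $\lap_0=\nu^{-1/2}P\nu^{-1/2}$. Along the path $\nu^{-t/2}P\nu^{-t/2}$ the residue in Lemma \ref{lem:var} is $-\res(\log\nu)=0$. Hence $a(\lap_0)=a(P)$.

Use Lemma \ref{lem:structure} and put $f=\ell^{-1}\nu^{1/2}$. Then $w=f^*g_0^{-1}f$ and $b=f^*f$. Write
\[
g_0^{-1}=\begin{pmatrix}\alpha&\gamma\\ \gamma&\alpha^{-1}(1+\gamma^2)\end{pmatrix},\qquad
\mathcal J=\begin{pmatrix}0&i\\-i&0\end{pmatrix},
\]
where $\alpha>0$ and $\gamma=\gamma^*$ commute. Multiplying out shows that
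\[
w\pm b\mathcal J=\begin{pmatrix}1\\ \tau_\pm^*\end{pmatrix}\kappa\begin{pmatrix}1&\tau_\pm\end{pmatrix},\qquad
\kappa=f^*\alpha f,\quad \tau_\pm=f^{-1}\alpha^{-1}(\gamma\pm i)f .
\]
The spectrum of $\tau_+$ lies in the open upper half plane, and that of $\tau_-$ in the lower one. The operator
\[
B=\sum_{j,k}\delta_j\,b\mathcal J_{jk}\,\delta_k=i\big(\delta_1(b)\delta_2-\delta_2(b)\delta_1\big)
\]
is selfadjoint of order one, with symbol $\beta(\xi)$. We have $P\pm B=D_\pm^*\kappa D_\pm$ with $D_\pm=\delta_1+\tau_\pm\delta_2$. By Lemma \ref{lem:factor}, the function $t\mapsto a(P+tB)$ vanishes at $t=\pm1$.

By Lemma \ref{lem:var}, the second derivative of this function is $\frac12\res\big((B(P+tB)^{-1})^2\big)$. The operator inside has order $-2$ and principal symbol $(\beta(\xi)w(\xi)^{-1})^2$, which does not depend on $t$. Therefore
\[
a(P+tB)=\frac{t^2-1}{4}\int_{S^1}\varphi\Big(\big(w(\xi)^{-1}\beta(\xi)\big)^2\Big)d\xi .
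\]
Setting $t=0$ gives the equality in \eqref{defect}.

The integrand is $\varphi$ of the square of the selfadjoint element $w(\xi)^{-1/2}\beta(\xi)w(\xi)^{-1/2}$. So the integral is nonnegative, and it vanishes exactly when $\beta=0$. This means that $b$ is a scalar, or equivalently that $\nu$ is a scalar multiple of $\nus$.
\end{proof}

\subsection{Comparison of the two densities}
Let $\omega=\varphi\otimes\tr$ on $M_2(\Ai)$. For matrices, the following inequality compares the relative entropies of Umegaki and of Belavkin and Staszewski, and is due to Hiai and Petz \cite{HiP}. We include the standard variational argument because we need the case of equality.

\begin{lemma}\label{lem:entropy}
Let $X,Y\in M_2(\Ai)$ be positive and invertible, and let $Z=X^{1/2}YX^{1/2}$. Then
\[
\omega(X\log Z)\ge\omega(X\log X)+\omega(X\log Y),
\]
and equality implies $[X,Z]=0$.
\end{lemma}
\begin{proof}
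On $L^2(\omega)$ consider the positive invertible operator $\mathcal L(v)=XvY$ and the vector $v_0=X^{1/2}$. The right side of the inequality is $\langle(\log\mathcal L)v_0,v_0\rangle$. For $t>0$ put $v_t=(Z+t)^{-1}X^{1/2}$. By the trace property,
\[
\langle v_t,v_0\rangle=\langle(\mathcal L+t)v_t,v_t\rangle=\omega\big(X(Z+t)^{-1}\big).
\]
Consequently
\[
\langle(\mathcal L+t)^{-1}v_0,v_0\rangle-\omega\big(X(Z+t)^{-1}\big)=\big\|(\mathcal L+t)^{-1/2}\big(v_0-(\mathcal L+t)v_t\big)\big\|^2 .
\]
Since $\log x=\int_0^\infty\big((1+t)^{-1}-(x+t)^{-1}\big)dt$, integrating over $t$ gives the inequality. Equality forces $v_0=(\mathcal L+t)v_t$ for all $t$. But
\[
\big(v_0-(\mathcal L+t)v_t\big)X^{1/2}=t\,[X,(Z+t)^{-1}],
\]
so $X$ then commutes with $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GB}(ii)]
If $g$ is self-compatible, then $\nud=\nus$ and part (i) applies.

Conversely, suppose that $\nud=\lambda\nus$ for a scalar $\lambda>0$. In the notation of Lemma \ref{lem:structure}, this says
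\[
\tr\log g=2\log\lambda+2\log\ell^2 .
\]
Take $X=\ell^2\I_2$ and $Y=g_0$, so that $Z=g$. Note that $\tr\log Y=\log\det g_0=0$.

The derivative of $t\mapsto\omega(\log(X^{t/2}YX^{t/2}))$ is $\omega(\log X)$. Hence $\omega(\log g)=\omega(\log X)=2\varphi(\log\ell^2)$, and so $\lambda=1$. It follows that
\[
\omega(X\log Z)=2\varphi(\ell^2\log\ell^2)=\omega(X\log X),\qquad \omega(X\log Y)=0 .
\]
Equality therefore holds in Lemma \ref{lem:entropy}, and $\ell^2$ commutes with the entries of $g$. Then $\ell$ commutes with the entries of $g_0$, and $g=\ell^2g_0$ is self-compatible.
\end{proof}

\end{document}
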